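\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Pol}{\mathbb{C}(X)}

\begin{document}

\title{Dual Systems as Invariant Graphs.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short geometric proof of Shlyakhtenko's theorem that a
conjugate variable exists exactly when the corresponding derivation is
implemented by a closable operator with the trace vector in the domain
of its adjoint. The graph of the operator is a cyclic subspace for a
triangular representation, and no adjoint has to be computed.

Projecting onto the rescaled graph also proves his equality
$H_0=H_1$, without spectral theory and for all closable operators. It
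follows that the dimension of $H_0$ is the free Stein dimension.
\end{abstract}

\section*{Introduction.}

Voiculescu \cite{V} defined free Fisher information by means of
conjugate variables, and showed that a bounded dual system produces such
variables. Shlyakhtenko \cite[Theorem 1]{S} turned this into an
equivalence by allowing closable unbounded operators. He also proved
\cite[Theorem 2]{S} that bounded and self-adjoint operators give rise to
the same space of Hilbert--Schmidt commutators, $H_0=H_1$, which is the
key to his computation of free entropy dimension for groups. This note
derives both theorems from one observation: $[Y,X]=T$ says that the
graph of $Y$ is invariant under
$\left(\begin{smallmatrix}X&0\\T&X\end{smallmatrix}\right)$.

The first theorem is proved in \cite{S} by writing down a candidate for
$Y^*$ on all polynomials and verifying that it is a formal adjoint.
Dabrowski \cite[\S2.1]{D} noted that, for the difference quotients, the
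formula for $Y^*$ also follows from Voiculescu's formula for
$\partial_j^*$ \cite[Corollary 4.3]{V}. The shortest treatment we know
is that of Miyagawa and Speicher \cite[\S2.3]{MS}. Starting from a dual
system, they obtain the conjugate relations, and then closability, by
commuting $Y$ through a monomial letter by letter. In the proof below
these computations are not needed. The conjugate relations say that one
vector is orthogonal to one invariant subspace, and cyclicity of the
trace vector forces that subspace to be a graph. This step constructs
$Y$, shows that it is well defined, and shows that it is closed, all at
once.

The second theorem is proved in \cite{S} using smooth cut-off functions
and a functional calculus in two variables on the Hilbert--Schmidt
operators. We use only the orthogonal projection onto the graph of
$\varepsilon Y$. Since self-adjointness plays no role, the result also
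applies to the operators produced by the first theorem.

The tools are old. Triangular matrices, graphs and cyclic vectors are
familiar from the study of implemented derivations (see e.g.\
\cite{C,K}), and the study of an operator through the projection onto
its graph goes back to von Neumann and Stone \cite{St}. Our contribution
is their application to these two theorems. The proofs rely only on
basic Hilbert space theory.

\section{Invariant Graphs and Dual Systems.}

\subsection{Derivations as triangular matrices.}

Let $X_1,\ldots,X_n$ be self-adjoint elements of a tracial von Neumann
algebra $(M,\tau)$. Write $\Pol\subset L^2(M)$ for the unital algebra
they generate, $HS$ for the Hilbert--Schmidt operators on $L^2(M)$, and
$P_1$ for the projection onto the trace vector $1$. Inner products are
linear in the first variable.

Fix $T=(T_1,\ldots,T_n)\in HS^n$. Define a unital representation $\pi$
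of the free algebra $\mathbb{C}\langle t_1,\ldots,t_n\rangle$ on
$L^2(M)\oplus L^2(M)$ by
\[
\pi(t_j)=\begin{pmatrix}X_j&0\\T_j&X_j\end{pmatrix},
\qquad\text{so that}\qquad
\pi(p)=\begin{pmatrix}p(X)&0\\ \partial_T(p)&p(X)\end{pmatrix}.
\]
Multiplicativity of $\pi$ is the Leibniz rule, so $\partial_T$ is the
derivation with $\partial_T(t_j)=T_j$. We say that
\emph{$\partial_T^*(P_1)$ exists} and equals $\xi\in L^2(M)$ if
\begin{equation}\label{eq:conj}
\langle p(X)1,\xi\rangle=\langle\partial_T(p),P_1\rangle_{HS}
=\langle\partial_T(p)1,1\rangle\qquad\text{for all }p.
\end{equation}
When $\partial_T$ descends to $\Pol$, this is the usual meaning of the
adjoint. We do not need to assume that it descends.

Let $Y$ be a densely defined operator, with graph
$\Gamma(Y)=\{(u,Yu):u\in\dom Y\}$. We say that $Y$ \emph{implements} $T$
if each $X_j$ preserves $\dom Y$ and $[Y,X_j]=T_j$ on $\dom Y$. Since
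$\pi(t_j)(u,Yu)=(X_ju,\,T_ju+X_jYu)$,
\begin{equation}\label{eq:inv}
Y\text{ implements }T\iff\Gamma(Y)\text{ is invariant under }\pi.
\end{equation}
Also, by the definition of the adjoint,
\begin{equation}\label{eq:adj}
v\in\dom Y^*\text{ and }Y^*v=w\iff(-w,v)\perp\Gamma(Y).
\end{equation}

\subsection{Conjugate variables and closable operators.}

\begin{theorem}[{\cite[Theorem 1]{S}}]\label{thm:dual}
Suppose that $M=W^*(X_1,\ldots,X_n)$, and let $T\in HS^n$. Then the
following two conditions are equivalent:\\
(a) $\partial_T^*(P_1)$ exists;\\
(b) there is a closable operator $Y$ on $L^2(M)$ with
$\Pol\subset\dom Y$, $Y1=0$, $1\in\dom Y^*$, and $[Y,X_j]=T_j$ on $\Pol$
for all $j$.\\
In that case $\partial_T^*(P_1)=Y^*1$, and $Y$ can be chosen to be
closed and to implement $T$.
\end{theorem}

\begin{proof}
Let $G$ be the smallest closed $\pi$-invariant subspace containing
$(1,0)$, that is, the closure of $\{(p(X)1,\partial_T(p)1)\}_p$. Then
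\eqref{eq:conj} says exactly that
\[
(-\xi,1)\perp G.
\]

Assume (b). The graph of $Y|_{\Pol}$ is invariant and contains $(1,0)$,
so its closure contains $G$. By \eqref{eq:adj} it is orthogonal to
$(-Y^*1,1)$. Hence (a) holds with $\xi=Y^*1$.

Assume (a). If $(0,\eta)\in G$, then for every $p$ the vector
$\pi(p)(0,\eta)=(0,p(X)\eta)$ lies in $G$, and so is orthogonal to
$(-\xi,1)$. Thus $\eta\perp p(X)^*1$ for all $p$, which forces $\eta=0$.
Therefore $G$ is the graph of a closed operator $Y$. Its domain contains
$\Pol$, and $Y1=0$ because $(1,0)\in G$. It implements $T$ by
\eqref{eq:inv}, and $Y^*1=\xi$ by \eqref{eq:adj}.
\end{proof}

\begin{remark}
The proof uses only that $1$ is a cyclic unit vector, and not that
$\tau$ is a trace. Moreover, invariance of $G$ gives
\begin{equation}\label{eq:comm}
\partial_T(p)=[Y,p(X)]\quad\text{on }\dom Y,
\end{equation}
so (a) implies that $\partial_T$ descends to $\Pol$. This consequence is
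known; see \cite{MSW} and \cite[Lemma 3.1]{CN1}.
\end{remark}

Let $\partial_j$ denote $\partial_T$ for $T_i=\delta_{ij}P_1$. The free
Fisher information $\Phi^*(X_1,\ldots,X_n)$ is
$\sum_j\|\partial_j^*(P_1)\|_2^2$ if all these vectors exist, and is
$+\infty$ otherwise.

\begin{corollary}[{\cite[Corollary 1]{S}}]\label{cor:fisher}
Suppose that $M=W^*(X_1,\ldots,X_n)$. Then $\Phi^*(X_1,\ldots,X_n)$ is
finite exactly when there are operators $Z_j\subset-Z_j^*$ with
$\Pol\subset\dom Z_j$ and $[Z_j,X_i]=\delta_{ij}P_1$ on $\Pol$.
\end{corollary}

\begin{proof}
Suppose that $\Phi^*$ is finite. Fix $j$, put $T_i=\delta_{ij}P_1$, and
take the closed operator $Y$ constructed above. The space
$G^\perp=\{(-Y^*v,v):v\in\dom Y^*\}$ is invariant under $\pi(t_i)^*$, and
\[
\pi(t_i)^*(-Y^*v,v)=(T_i^*v-X_iY^*v,\;X_iv).
\]
So $X_i$ preserves $\dom Y^*$, and $[Y^*,X_i]=-T_i^*=-T_i$ there. In
particular $\Pol\subset\dom Y^*$, and we may take
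$Z_j=\frac12(Y-Y^*)|_{\Pol}$.

For the converse, let $Y$ be any operator such that $Y|_{\Pol}$
implements a tuple $T$ and $1\in\dom Y^*$. Let $J$ be the anti-unitary
involution $x1\mapsto x^*1$. Equation \eqref{eq:comm} holds on $\Pol$ by
\eqref{eq:inv}, so we obtain Voiculescu's formula
\begin{equation}\label{eq:voi}
\langle\partial_T(p)1,1\rangle
=\langle Yp(X)1,1\rangle-\langle Y1,p(X)^*1\rangle
=\langle p(X)1,\;Y^*1-JY1\rangle.
\end{equation}
Taking $Y=Z_j$ shows that $\partial_j^*(P_1)$ exists.
\end{proof}

\section{Graph Projections and Bounded Commutators.}

We now drop the assumption that $X_1,\ldots,X_n$ generate $M$. With
$\cl$ denoting closure in $HS^n$, the spaces considered in \cite{S} are
\begin{align*}
H_0&=\cl\{T\in HS^n:\ T_j=[B,X_j]\text{ for some bounded }B\},\\
H_1&=\operatorname{span}\cl\{T\in HS^n:\ T_j=[A,X_j]\text{ for some }
A=A^*\text{ with }1\in\dom A\}.
\end{align*}
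Here $A$ need not be bounded. We require the relations $T_j=[A,X_j]$
only on some dense subspace of $\dom A$ that is preserved by all $X_j$.
This subspace could be $\dom A$ itself, or $\Pol$ if the $X_j$ generate
$M$. It need not be a core for $A$.

\begin{theorem}\label{thm:H}
If $T\in HS^n$ is implemented by a closable operator, then $T\in H_0$.
Consequently $H_0=H_1$, which is \cite[Theorem 2]{S}.
\end{theorem}

\begin{proof}
Let $Y$ be closable and implement $T$. For $\varepsilon>0$, let
$E_\varepsilon$ be the orthogonal projection onto the closure of
$\Gamma(\varepsilon Y)$. For $u\in\dom Y$ and $v\in\dom Y^*$, the vector
$(u,\varepsilon Yu)$ belongs to this graph and $(-\varepsilon Y^*v,v)$
is orthogonal to it. Hence
\[
\|(1-E_\varepsilon)(u,0)\|\le\varepsilon\|Yu\|,\qquad
\|E_\varepsilon(0,v)\|\le\varepsilon\|Y^*v\|.
\]
Both domains are dense, since $Y$ is closable. So as $\varepsilon\to0$,
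$E_\varepsilon$ converges strongly to the projection $E_0$ onto
$L^2(M)\oplus0$.

Fix $j$, and put
\[
\widetilde X=\begin{pmatrix}X_j&0\\0&X_j\end{pmatrix},\qquad
N=\begin{pmatrix}0&0\\T_j&0\end{pmatrix},\qquad
S_\varepsilon=(1-E_\varepsilon)NE_\varepsilon.
\]
By \eqref{eq:inv}, the range of $E_\varepsilon$ is invariant under
$\widetilde X+\varepsilon N$. In other words,
$(1-E_\varepsilon)\widetilde XE_\varepsilon=-\varepsilon S_\varepsilon$.
Subtracting this equation from its adjoint gives
\[
[\varepsilon^{-1}E_\varepsilon,\widetilde X]=S_\varepsilon-S_\varepsilon^*.
\]
Now $S_\varepsilon\to(1-E_0)NE_0=N$ in Hilbert--Schmidt norm. Indeed,
$\|S_\varepsilon-N\|_{HS}$ is at most
$\|(E_\varepsilon-E_0)N\|_{HS}+\|(E_\varepsilon-E_0)N^*\|_{HS}$, and both
terms tend to $0$ by dominated convergence over an orthonormal basis.
Let $B_\varepsilon$ be the lower left entry of
$\varepsilon^{-1}E_\varepsilon$. It is bounded and independent of $j$,
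and $[B_\varepsilon,X_j]$ converges in $HS$ to the lower left entry of
$N-N^*$, which is $T_j$. Thus $T\in H_0$.

Every restriction of a self-adjoint operator is closable, and $H_0$ is a
closed subspace, so $H_1\subset H_0$. Conversely, suppose that
$[B_k,X_j]\to T_j$ in $HS$ with each $B_k$ bounded. Then
$[B_k^*,X_j]\to-T_j^*$. So the commutators with the real and imaginary
parts of $B_k$ converge separately, and $T\in H_1$.
\end{proof}

\begin{remark}
If $A=A^*$ implements $T$ on its whole domain, the standard resolvent
identity is enough: $R_\varepsilon=(1+i\varepsilon A)^{-1}$ tends to $1$
$*$-strongly, so
$[i\varepsilon^{-1}R_\varepsilon,X_j]=R_\varepsilon T_jR_\varepsilon\to T_j$
in $HS$. The graph projection is what removes the assumptions of
self-adjointness and of a core.
\end{remark}

Charlesworth and Nelson \cite{CN1,CN2} introduced the free Stein
dimension $\sigma(X_1,\ldots,X_n)$. For generators of $M$ it is the
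$M\bar\otimes M^o$-dimension of the closure of the set of tuples
$(\delta(X_j))_j$, where $\delta:\Pol\to HS$ runs over the derivations
with $P_1\in\dom\delta^*$ \cite[\S1.3]{CN2}. The two theorems together
identify this space. We do not know an earlier reference for the
identification.

\begin{corollary}
Suppose that $M=W^*(X_1,\ldots,X_n)$. Then
\[
H_0=\cl\{T\in HS^n:\partial_T^*(P_1)\text{ exists}\},
\]
and hence $\dim_{M\bar\otimes M^o}H_0=\sigma(X_1,\ldots,X_n)$.
\end{corollary}

\begin{proof}
If $T_j=[B,X_j]$ with $B$ bounded, then $\partial_T^*(P_1)$ exists by
\eqref{eq:voi}. If $\partial_T^*(P_1)$ exists, then $T$ is implemented
by a closed operator by Theorem \ref{thm:dual}, and so $T\in H_0$ by
Theorem \ref{thm:H}. Finally, by \eqref{eq:comm} each such $\partial_T$
is a derivation on $\Pol$, so these tuples $T$ are exactly the ones that
appear in the definition of $\sigma$.
\end{proof}

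\end{document}
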